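\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathbb{C}}

\title{A Fast Fourier Transform for class functions\\ on the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The class functions on the symmetric group $S_n$ form a space whose dimension is the number $p(n)$ of partitions of $n$. The Fourier transform of a class function is its expansion in irreducible characters. The matrix of this transform is a rescaled character table, and multiplying by it entry by entry takes $p(n)^2$ operations.

We show that the transform and its inverse can be computed with $O(n^{3/2}p(n))$ exact arithmetic operations, which is $O(N\log^3N)$ in terms of the dimension $N=p(n)$. The algorithm passes through intermediate bases labelled by a Young diagram and a part of a cycle type. Consecutive bases are related by Taylor's formula for a derivation of the ring of symmetric polynomials. Using Jucys-Murphy eigenvalues, we extend the algorithm to the conversion between power sums and Jack functions, at a cost of $O(n^{5/2}p(n))$.

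As a consequence, a tensor product of representations of $S_n$ can be decomposed in $O(n^{3/2}p(n))$ operations, and the table of Kronecker coefficients costs $O(n^{3/2})$ operations per entry. We also evaluate all the Jack polynomials in $k$ variables up to a given degree with $O(k^3)$ operations per polynomial. This extends the linear-time evaluation of series of Schur functions to every Jack parameter, including the zonal case.
\end{abstract}

\noindent\textbf{AMS-classification numbers:}\quad 65T50, 20C30, 05E05, 68W30

\section{Introduction}

A class function on the symmetric group $S_n$ is a function whose value on a permutation depends only on the cycle type. These functions form a space of dimension $p(n)$, the number of partitions of $n$. The irreducible characters are a basis of this space, and we call the expansion of a class function in this basis its Fourier transform. In the language of symmetric functions, it is the conversion from power sums to Schur functions.

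This expansion decomposes a representation whose character is known, so it produces the Kronecker coefficients. It also diagonalizes every random walk on $S_n$ that is invariant under conjugation (see \cite{Diaconis}). Replacing Schur functions by Jack functions gives a family of transforms depending on a parameter $\alpha>0$. For $\alpha=2$ one obtains the spherical transform on perfect matchings, and the zonal polynomials of multivariate statistics (see \cite[Chapter VII]{Macdonald}, \cite{KE}).

The fast transforms on $S_n$ of Clausen \cite{Clausen} and Maslen \cite{Maslen} act on arbitrary functions. They use more than $n!$ operations, whereas $p(n)=e^{\Theta(\sqrt n)}$. Fast spherical transforms are known for distance transitive graphs \cite{DHR}, where the spherical functions are polynomials in one variable. For the character table of $S_n$ there are algorithms that compute an entry or a column (see \cite{BGHS} and its references). Multiplying the table by a vector takes $p(n)^2$ operations if done directly. Horner's rule combined with the Murnaghan-Nakayama rule stores a Schur expansion of degree $m$ for each partition of $n-m$, and lowers this to $p(n)^{\sqrt2+o(1)}$. We know of no earlier bound of the form $p(n)^{1+o(1)}$.

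The matrix of the classical Discrete Fourier Transform is the character table of a cyclic group. The algorithm of Cooley and Tukey \cite{CT} applies it quickly by passing through intermediate bases. Iglesias and Natale \cite{IN} found such bases for the Johnson graph. Their basis vectors are labelled by a Young tableau, which records the part of a word already transformed, and by the untouched remainder of the word. Consecutive bases are adapted to a common decomposition, so the change of basis is block-diagonal, and the blocks are computed from the Jucys-Murphy operators.

In this paper we give an analogous factorization for class functions. We construct bases $B_0,\dots,B_n$ leading from the power sums to the Schur functions, so that
$$
[B_n]_{B_0}=[B_1]_{B_0}\,[B_2]_{B_1}\cdots[B_n]_{B_{n-1}},
$$
where $[B]_{B'}$ is the matrix whose columns are the elements of $B$ written in the basis $B'$. An element of $B_k$ is labelled by a Young diagram $\lambda$ with at most $k$ rows and a list $\mu$ of cycle lengths greater than $k$, as in Figure \ref{labels}. Each factor is block-diagonal, but the blocks are not of bounded size, as they are in \cite{IN}. The new ingredient is a fast way to apply them. Each block is a Taylor expansion with respect to one derivation, and this derivation can be assembled from sparse operators. The resulting cost is $O(n^{3/2}p(n))$ for Schur functions and $O(n^{5/2}p(n))$ for Jack functions.

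\begin{figure}[ht]
$$
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c}
B_0=B_1&B_2&B_3&B_4\\ \hline
4\mid\emptyset&4\mid\emptyset&4\mid\emptyset&4\mid\emptyset\\
2\mid2&31\mid\emptyset&31\mid\emptyset&31\mid\emptyset\\
\emptyset\mid22&22\mid\emptyset&22\mid\emptyset&22\mid\emptyset\\
1\mid3&1\mid3&211\mid\emptyset&211\mid\emptyset\\
\emptyset\mid4&\emptyset\mid4&\emptyset\mid4&1111\mid\emptyset
\end{array}
$$
\caption{The labels $\lambda\mid\mu$ of $B_1,\dots,B_4$ for $n=4$. Along a row, the parts of $\mu$ become columns of $\lambda$.}
\label{labels}
\end{figure}

We count exact arithmetic operations on complex numbers, including those that produce the constants of the algorithms. No character table is assumed to be known. As in \cite{IN}, the handling of indices is not counted. We make no claim about stability in floating point arithmetic.

Our bound applies to the problem of decomposing tensor products. The character formula gives all $p(n)^3$ Kronecker coefficients in $p(n)^{1+\omega+o(1)}$ operations, where $\omega\ge2$ is the exponent of matrix multiplication. We obtain $O(n^{3/2}p(n)^3)$.

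The same tools apply to the evaluation of Jack polynomials, which is the main cost in computing a hypergeometric function of a matrix argument. Let $K$ be the number of partitions of size at most $n$ with at most $k$ parts. Koev and Edelman \cite{KE} evaluate the $K$ corresponding Jack polynomials in $k$ variables, with the bound $O(kK^2)$. Chan, Drensky, Edelman, Kan and Koev \cite{CDEKK} reach $O(k^2K)$ for Schur polynomials, by a subtraction-free method that leaves open the other values of $\alpha$. We obtain $O(k^3K)$ for every $\alpha>0$, using subtractions.

In Section \ref{sym} we recall the facts we need on symmetric functions. In Section \ref{count} we give two lemmas for counting operations. In Section \ref{bases} we define the intermediate bases and describe the blocks (Theorem \ref{blocks}). In Section \ref{fast} we apply the blocks efficiently and prove our main result (Theorem \ref{main}). In Section \ref{JM} we extend it to Jack functions (Theorem \ref{jack}). Sections \ref{products} and \ref{evaluation} contain the two applications.

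\section{Symmetric functions}
\label{sym}

We follow the notation of \cite{Macdonald}. Let $\Lambda=\C[p_1,p_2,\dots]$ be the ring of symmetric functions. A superscript, as in $\Lambda^m$, denotes a homogeneous component. The complete and elementary functions are given by
$$
H(z)=\sum_{r\ge0}h_rz^r=\exp\sum_{j\ge1}\frac{p_jz^j}{j},
\qquad H(z)^{-1}=\sum_{r\ge0}(-1)^re_rz^r .
$$
Let $\Lambda_k$ be the ring of symmetric polynomials in $x_1,\dots,x_k$, and let $\pi_k:\Lambda\to\Lambda_k$ set the other variables to zero. We use the same name for a symmetric function and its image. The ring $\Lambda_k$ is freely generated by $p_1,\dots,p_k$. The dimension of $\Lambda_k^m$ is the number $d_k(m)$ of partitions of $m$ with at most $k$ parts. Both $d_k(m)$ and $p(m)$ are zero for $m<0$.

\subsection{Jack functions}

Fix a real number $\alpha>0$. Give $\Lambda$ the bilinear form
$$
\langle p_\mu,p_\nu\rangle=\delta_{\mu\nu}\,z_\mu\,\alpha^{\ell(\mu)},
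$$
where $\ell(\mu)$ is the number of parts of $\mu$ and $z_\mu$ is the order of the centralizer of a permutation of cycle type $\mu$. The adjoint of multiplication by $p_j$ is
$$
p_j^*=\alpha j\,\frac{\partial}{\partial p_j}.
$$
For the box $\square$ in row $i$ and column $j$ of a diagram $\lambda$ put
$$
c(\square)=\alpha(j-1)-(i-1),\qquad
\beta_\lambda(\square)=\frac{\alpha(\lambda_i-j)+\lambda'_j-i+1}{\alpha(\lambda_i-j)+\lambda'_j-i+\alpha}.
$$
We write $\nu\nearrow\lambda$ if $\lambda$ is obtained from $\nu$ by adding one box, denoted $\lambda/\nu$. The following properties of the monic Jack functions $P_\lambda$ can be found in \cite[VI.4, VI.6, VI.10]{Macdonald} and, for part d), in \cite[Theorem 3.1]{Stanley}.

\begin{thm}\label{facts}
a) The $P_\lambda$ are an orthogonal basis of $\Lambda$, with $\langle P_\lambda,P_\lambda\rangle=\prod_{\square\in\lambda}\beta_\lambda(\square)^{-1}$. For $\alpha=1$ they are the Schur functions $s_\lambda$.

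b) If $\ell(\lambda)>k$ then $\pi_kP_\lambda=0$. The $P_\lambda$ with $\ell(\lambda)\le k$ are a basis of $\Lambda_k$, and in this ring $e_kP_\lambda=P_{\lambda+(1^k)}$.

c) We have $p_1P_\nu=\sum_{\nu\nearrow\lambda}\psi_{\lambda/\nu}P_\lambda$, where $\psi_{\lambda/\nu}$ is the product of $\beta_\lambda(\square)/\beta_\nu(\square)$ over the boxes of $\nu$ in the column of $\lambda/\nu$.

d) In $\Lambda_k$, the polynomial $P_\lambda$ is an eigenfunction of
$$
D=\frac\alpha2\sum_ix_i^2\frac{\partial^2}{\partial x_i^2}+\sum_{i\ne j}\frac{x_i^2}{x_i-x_j}\frac{\partial}{\partial x_i}
$$
with eigenvalue $(k-1)|\lambda|+\sum_{\square\in\lambda}c(\square)$.
\end{thm}

Elements of $\Lambda_k$ will always be stored by their coordinates in the basis $P_\lambda$. The map $\rho:\Lambda_k\to\Lambda_{k-1}$ that sets $x_k=0$ then just discards the coordinates with $\ell(\lambda)=k$.

Let $W_k\subset\Lambda$ be the span of the $P_\lambda$ with $\ell(\lambda)\le k$. It is the orthogonal complement of the ideal $\ker\pi_k$, so it is stable under $p_j^*$. We transport the form and the operators $p_j^*$ to $\Lambda_k$ by the isomorphism $\pi_k:W_k\to\Lambda_k$. On $\Lambda_k$, the operator $p_j^*$ is still the adjoint of multiplication by $p_j$.

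\subsection{The Fourier transform}

The Frobenius characteristic sends a class function $u$ on $S_n$ to $\sum_{\mu\vdash n}u(\mu)p_\mu/z_\mu$. It sends the irreducible character $\chi^\lambda$ to $s_\lambda$ (see \cite[I.7]{Macdonald}). Hence, after dividing each value $u(\mu)$ by $z_\mu$, the Fourier transform is the change of coordinates in $\Lambda^n$ from the basis $p_\mu$ to the basis $s_\lambda$.

For general $\alpha$, let $M$ be the matrix defined by $P_\lambda=\sum_\mu M_{\mu\lambda}p_\mu$, with $\lambda,\mu\vdash n$. Let $Z$ and $G$ be the diagonal matrices with entries $\langle p_\mu,p_\mu\rangle$ and $\langle P_\lambda,P_\lambda\rangle$. Orthogonality gives $M^TZM=G$, that is,
\begin{equation}\label{inverse}
M^{-1}=G^{-1}M^TZ.
\end{equation}
Each diagonal entry of $Z$ and $G$ can be computed with $O(n)$ operations.

\section{Counting operations}
\label{count}

\begin{definition}
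A program is a sequence of instructions $v_a\leftarrow v_a+\gamma v_b$, where $\gamma$ is a constant and $a=b$ is allowed. It acts on an array of registers. Some of them initially hold the input and the others hold zero. At the end, the output is read from some of the registers.
\end{definition}

All our algorithms for applying a matrix are programs in this sense. We will use the well-known transposition principle (see \cite[Chapter 13]{BCS}).

\begin{lemma}\label{transpose}
If a program applies a matrix $A$, then a program with the same length and the same constants applies $A^T$.
\end{lemma}
\begin{proof}
We have $A=QE_L\cdots E_1I$, where $I$ inserts the input, $Q$ selects the output, and $E_i$ is the matrix of the $i$-th instruction. Then $A^T=I^TE_1^T\cdots E_L^TQ^T$. Each $E_i^T$ is an instruction with $a$ and $b$ exchanged, $Q^T$ is an insertion and $I^T$ is a selection.
\end{proof}

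Let $X_k$ be the set of partitions of size at most $n$ all of whose parts exceed $k$. It contains the empty partition.

\begin{lemma}\label{sums}
a) For $t\ge0$ we have $\sum_{\mu\in X_k}d_k(n-|\mu|-t)=p(n-t)$.

b) For fixed $a\ge0$ we have $\sum_{t\ge0}(t+1)^a\,p(n-t)=O(n^{(a+1)/2}p(n))$.
\end{lemma}
\begin{proof}
By conjugation, $d_k$ also counts the partitions whose parts are at most $k$. Separating the parts greater than $k$ from the others gives a).

For b), put $A=\pi\sqrt{2/3}$. By the formula of Hardy and Ramanujan \cite{HR}, the numbers $(m+1)e^{-A\sqrt m}p(m)$, for $m\ge0$, lie between two positive constants. Since $\sqrt n-\sqrt{n-t}\ge t/(2\sqrt n)$, we have for $0\le t\le n$
$$
\frac{p(n-t)}{p(n)}=O\Big(\frac{n+1}{n-t+1}\,e^{-At/(2\sqrt n)}\Big).
$$
If $t\le n/2$, the fraction on the right is at most $2$. If $t>n/2$, it is at most $n+1=O(e^{At/(4\sqrt n)})$. As $A>2$, we obtain $p(n-t)=O(e^{-t/(2\sqrt n)}p(n))$ in both cases. Summing over $t$ gives b).
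\end{proof}

\section{The intermediate bases}
\label{bases}

\subsection{Definition of the basis $B_k$}

Let $R_k=\C[p_1,\dots,p_k]\subset\Lambda$, with $R_0=\C$. The restriction of $\pi_k$ to $R_k$ is an isomorphism of graded rings onto $\Lambda_k$. Grouping the monomials in the power sums by their factors of index greater than $k$, we get
\begin{equation}\label{decomposition}
\Lambda^n=\bigoplus_{\mu\in X_k}R_k^{\,n-|\mu|}\,p_\mu .
\end{equation}

\begin{definition}
For $\ell(\lambda)\le k$, let $P_\lambda^{[k]}$ be the element of $R_k$ that agrees with $P_\lambda$ in $k$ variables. For $0\le k\le n$, the $k$-th intermediate basis of $\Lambda^n$ is
$$
B_k=\{P_\lambda^{[k]}\,p_\mu\ :\ \ell(\lambda)\le k,\ \ \mu\in X_k,\ \ |\lambda|+|\mu|=n\}.
$$
\end{definition}

This is a basis by (\ref{decomposition}) and Theorem \ref{facts}b). The basis $B_0$ consists of the power sums $p_\mu$, and $B_1=B_0$ because $P_{(m)}^{[1]}=p_1^m$. The basis $B_n$ consists of the Jack functions, because $\Lambda^n\subset R_n$. Therefore
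\begin{equation}\label{factorization}
M=[B_2]_{B_1}\,[B_3]_{B_2}\cdots[B_n]_{B_{n-1}}.
\end{equation}

\subsection{The blocks of the matrix $[B_k]_{B_{k-1}}$}

Let $2\le k\le n$. Every $f\in\Lambda_k^m$ can be written uniquely as $f=\sum_jf_j\,p_k^j$, where each $f_j$ is a polynomial in $p_1,\dots,p_{k-1}$. Define
$$
T_{k,m}:\Lambda_k^m\longrightarrow\bigoplus_{0\le j\le m/k}\Lambda_{k-1}^{m-jk},
\qquad T_{k,m}f=(\rho f_j)_j .
$$
Let $\partial$ be the partial derivative with respect to $p_k$ on $\Lambda_k=\C[p_1,\dots,p_k]$.

\begin{thm}\label{blocks}
For suitable orders of the bases, $[B_k]_{B_{k-1}}$ is block-diagonal, with one block $T_{k,n-|\mu|}$ for each $\mu\in X_k$. If we put $F_l=\rho(\partial^lf)$, then in $\Lambda_{k-1}$
\begin{equation}\label{taylor}
\rho f_j=\sum_{j\le l\le m/k}\frac{(-p_k)^{l-j}}{j!\,(l-j)!}\,F_l .
\end{equation}
\end{thm}
\begin{proof}
Fix $\mu\in X_k$ and let $m=n-|\mu|$. The summand $R_k^mp_\mu$ of (\ref{decomposition}) has as a basis the elements $P_\lambda^{[k]}p_\mu$ of $B_k$. It also has as a basis the elements $P_\nu^{[k-1]}p_k^j\,p_\mu$ of $B_{k-1}$. This gives the block structure.

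Identify $R_k$ with $\Lambda_k$. The coordinate of $fp_\mu$ on $P_\nu^{[k-1]}p_k^j\,p_\mu$ is the coefficient of $P_\nu^{[k-1]}$ in $f_j\in R_{k-1}$. By definition, this is the coefficient of $P_\nu$ in $\rho f_j$. So the block is $T_{k,m}$.

Finally, $j!f_j$ is the value of $\partial^jf$ at $p_k=0$. By Taylor's formula, it equals $\sum_{i\ge0}(-p_k)^i\partial^{i+j}f/i!$. Applying the ring homomorphism $\rho$ gives (\ref{taylor}).
\end{proof}

The next formula allows us to differentiate without knowing the expansion of $f$ in power sums.

\begin{lemma}\label{derivation}
On $\Lambda_k$ we have
$$
\partial=\frac1{\alpha k}\sum_{j\ge k}h_{j-k}\;p_j^* .
$$
\end{lemma}
\begin{proof}
In $\Lambda_k$, the series $H(z)^{-1}$ is the polynomial $\sum_{r\le k}(-1)^re_rz^r$. By Newton's identities, $e_1,\dots,e_{k-1}$ and $(-1)^ke_k+p_k/k$ are polynomials in $p_1,\dots,p_{k-1}$. Hence $\partial(H(z)^{-1})=-z^k/k$, and
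$$
\sum_{j\ge1}\frac{\partial(p_j)}{j}z^j=\partial\log H(z)=\frac{z^k}{k}H(z).
$$
Thus $\partial(p_j)=\frac jk\,h_{j-k}$ for $j\ge k$, and $\partial(p_j)=0$ for $j<k$. Write an element of $\Lambda_k$ as $\pi_kg$ with $g\in W_k$, and regard $g$ as a polynomial in all the power sums. The chain rule gives
$$
\partial(\pi_kg)=\sum_j\partial(p_j)\,\pi_k\Big(\frac{\partial g}{\partial p_j}\Big)
=\frac1{\alpha k}\sum_{j\ge k}h_{j-k}\,\pi_k(p_j^*g).\qedhere
$$
\end{proof}

\subsection{Example}

Take $n=4$ and $\alpha=1$, and order the bases as in Figure \ref{labels}. The three factors of (\ref{factorization}) are
{\small
$$
\frac14\begin{bmatrix}-1&1&1&0&0\\4&0&-2&0&0\\1&-1&1&0&0\\0&0&0&4&0\\0&0&0&0&4\end{bmatrix},\quad
\frac13\begin{bmatrix}1&1&1&-1&0\\0&3&0&0&0\\2&-1&2&1&0\\2&-1&-1&1&0\\0&0&0&0&3\end{bmatrix},\quad
\frac14\begin{bmatrix}3&1&0&-1&1\\1&3&0&1&-1\\0&0&4&0&0\\-1&1&0&3&1\\1&-1&0&1&-1\end{bmatrix}.
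$$}%
For instance, let $k=3$ and $f=s_{(4)}$. Lemma \ref{derivation} gives $\partial f=\frac23s_{(1)}$. In two variables $p_3s_{(1)}=s_{(4)}-s_{(2,2)}$, so (\ref{taylor}) gives $\rho f_0=\frac13s_{(4)}+\frac23s_{(2,2)}$ and $\rho f_1=\frac23s_{(1)}$. This is the first column of the second matrix. The first column of the product is $(\frac1{24},\frac14,\frac18,\frac13,\frac14)^T$, which lists the numbers $1/z_\mu$, as it should for the trivial character.

\section{Efficient application of the matrices $[B_k]_{B_{k-1}}$}
\label{fast}

In this section $\alpha=1$. We apply a block $T_{k,m}$ in two steps. First we compute the vectors $F_l$, and then we evaluate the sums (\ref{taylor}).

We need two classical rules in $\Lambda_k$ (see \cite[I.3, I.5]{Macdonald}). By the Murnaghan-Nakayama rule, $p_js_\nu$ is a signed sum of at most $k$ Schur polynomials, one for each row that can receive $j$ extra boxes in the alternant formula for $s_\nu$. Hence multiplication by $p_j$ from $\Lambda_k^{m-j}$ to $\Lambda_k^m$ costs at most $k\,d_k(m-j)$ operations. The same holds for $p_j^*$, whose matrix is the transpose. By the Pieri rule, $(\sum_rh_r)s_\nu$ is the sum of all $s_\lambda$ such that $\lambda_{i+1}\le\nu_i\le\lambda_i$ for $1\le i\le k$, where $\lambda_{k+1}=0$.

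\subsection{First step: obtaining the derivatives}

\begin{prop}\label{first}
Given $f\in\Lambda_k^m$, all the vectors $F_l$ can be computed with $O\big(\sum_{t\ge k}t\,d_k(m-t)\big)$ operations.
\end{prop}
\begin{proof}
We begin with a single derivative. Compute $g=\sum_{j\ge k}p_j^*f$, an inhomogeneous polynomial of degree at most $m-k$. This costs at most $k\sum_{j\ge k}d_k(m-j)$ operations. By Lemma \ref{derivation}, $k\,\partial f$ is the component of degree $m-k$ of $(\sum_rh_r)g$.

We compute this product row by row, as in \cite{CDEKK}. Let $v_\lambda$ be the coordinates of $g$, for $|\lambda|\le m-k$. We make one pass for each $i=k,k-1,\dots,1$. In pass $i$ we visit the partitions $\lambda$ by increasing size. If removing a box from row $i$ of $\lambda$ leaves a partition $\lambda^-$, we perform $v_\lambda\leftarrow v_\lambda+v_{\lambda^-}$. The effect of this pass is to replace $v_\lambda$ by
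$$
\sum_{\lambda_{i+1}\le a\le\lambda_i}v_{(\lambda_1,\dots,\lambda_{i-1},a,\lambda_{i+1},\dots,\lambda_k)} .
$$
After all the passes, $v_\lambda$ is the sum of the original $v_\nu$ over all $\nu$ with $\lambda_{i+1}\le\nu_i\le\lambda_i$ for every $i$. By the Pieri rule, this is the required coordinate. The passes take at most $k\sum_{t\ge k}d_k(m-t)$ operations. Thus $\partial f$ costs $O(k\sum_{t\ge k}d_k(m-t))$.

Since $\partial^{l-1}f$ has degree $m-(l-1)k$, obtaining $\partial^lf$ from it costs $O(k\sum_{t\ge lk}d_k(m-t))$. A given $t$ occurs for at most $t/k$ values of $l\ge1$. The map $\rho$ requires no operations, and the bound follows.
\end{proof}

\subsection{Second step: obtaining $T_{k,m}f$ from the derivatives}

\begin{prop}\label{second}
Given the vectors $F_l$, the vector $T_{k,m}f$ can be computed with $O\big(d_k(m)+\sum_{t\ge k}t\,d_k(m-t)\big)$ operations.
\end{prop}
\begin{proof}
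Let $L=\lfloor m/k\rfloor$. For each $j\le L$ we evaluate (\ref{taylor}) by Horner's rule in $\Lambda_{k-1}$:
\begin{equation}\label{horner}
Y_{j,L+1}=0,\qquad Y_{j,l}=\frac{F_l}{j!\,(l-j)!}-p_kY_{j,l+1}\quad(l=L,L-1,\dots,j).
\end{equation}
Then $Y_{j,j}=\rho f_j$. The vector $F_l$ is used $l+1$ times, and exactly $l$ vectors $Y_{j,l}$ of degree $m-lk$ are multiplied by $p_k$. As $d_{k-1}\le d_k$, the cost is at most $\sum_{l=0}^L(l+1+lk)\,d_k(m-lk)$. Putting $t=lk$ gives the bound.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
The Fourier transform of a class function on $S_n$, and its inverse, can be computed with $O(n^{3/2}p(n))$ arithmetic operations. The same bound holds for multiplying a vector by the character table of $S_n$ or by its transpose.
\end{thm}
\begin{proof}
We add the bounds of Propositions \ref{first} and \ref{second} over the blocks of Theorem \ref{blocks}. By Lemma \ref{sums}a), applying $[B_k]_{B_{k-1}}$ costs $O(p(n)+\sum_{t\ge k}t\,p(n-t))$. A given $t$ occurs for at most $t$ values of $k$. By (\ref{factorization}) and Lemma \ref{sums}b), applying $M$ therefore costs
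$$
O\Big(n\,p(n)+\sum_{t}t^2p(n-t)\Big)=O(n^{3/2}p(n)).
$$
The constants of the program are built from signs and the numbers $1/k$ and $1/(j!\,(l-j)!)$, which take $O(n^2)$ operations altogether. Lemma \ref{transpose} gives the same bound for $M^T$, and (\ref{inverse}) gives it for $M^{-1}$. The theorem follows, since $M_{\mu\lambda}=\chi^\lambda(\mu)/z_\mu$.
\end{proof}

As $n=\Theta(\log^2p(n))$, the bound is $O(N\log^3N)$ for $N=p(n)$.

\section{Jucys-Murphy operators and the Jack transform}
\label{JM}

Now let $\alpha>0$ be arbitrary. Section \ref{bases} remains valid, but the two rules used in Section \ref{fast} do not. We replace them by formulas involving only operators that add or remove one box. On $\Lambda_k$, let $U$ be multiplication by $p_1$ and let
$$
V=\sum_{i=1}^kx_i^2\frac{\partial}{\partial x_i}.
$$
The operator $V$ is a derivation with $Vp_j=jp_{j+1}$. Commutator formulas of the kind used in the next two lemmas are well known (see \cite{LT} for $\alpha=1$ and \cite{SV} in general). We include the short proofs.

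\begin{lemma}\label{content}
In $\Lambda_k$ we have $VP_\nu=\alpha^{-1}\sum_{\nu\nearrow\lambda}c(\lambda/\nu)\,\psi_{\lambda/\nu}P_\lambda$.
\end{lemma}
\begin{proof}
Since $\sum_{i\ne j}x_i^2/(x_i-x_j)=(k-1)p_1$, we have $DU-UD=\alpha V+(k-1)U$. Apply this to $P_\nu$ and use parts c) and d) of Theorem \ref{facts}.
\end{proof}

For $\alpha=1$ and $|\nu|=m$, the weight $c(\lambda/\nu)$ is the eigenvalue of the Jucys-Murphy element $\sum_{i\le m}(i,m+1)$ on the copy of the representation $\nu$ inside $\lambda$.

\begin{lemma}\label{words}
For $r\ge1$, the operators of multiplication by $p_r$, $h_r$ and $e_r$ on $\Lambda_k$ are given by
\begin{align}
p_r&=\sum_{a+b=r-1}\frac{(-1)^b}{a!\,b!}\,V^aUV^b,\label{pr}\\
h_r&=\sum_{a+b=r}\frac{(-1)^b}{a!\,b!}\,(V+U)^aV^b,\label{hr}\\
(-1)^re_r&=\sum_{a+b=r}\frac{(-1)^b}{a!\,b!}\,(V-U)^aV^b.\label{er}
\end{align}
\end{lemma}
\begin{proof}
The commutator of $V$ with multiplication by $p_j$ is multiplication by $jp_{j+1}$. Hence $(\operatorname{ad}V)^{r-1}U=(r-1)!\,p_r$, and expanding the left side gives (\ref{pr}).

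Let $\varepsilon=\pm1$ and consider the formal series of operators $\Phi(z)=H(z)^\varepsilon e^{zV}$. We have
$$
p_1+V(\log H(z))=\sum_{j\ge1}p_jz^{j-1}=\frac{d}{dz}\log H(z).
$$
As $V$ is a derivation, it follows that $\Phi'(z)=(V+\varepsilon U)\Phi(z)$. Since $\Phi(0)=1$, we get $\Phi(z)=e^{z(V+\varepsilon U)}$, and so $H(z)^\varepsilon=e^{z(V+\varepsilon U)}e^{-zV}$. The coefficient of $z^r$ gives (\ref{hr}) and (\ref{er}).
\end{proof}

\begin{definition}
A move at degree $m$ is one of the following: a linear combination of two elements of $\Lambda_k^m$; an application of $U$, $V$ or $V\pm U$ from $\Lambda_k^{m-1}$ to $\Lambda_k^m$; or an application of the adjoint $U^*$ or $V^*$ from $\Lambda_k^m$ to $\Lambda_k^{m-1}$.
\end{definition}

A partition of size at most $n$ has at most $\sqrt{2n}$ distinct parts. So there are at most
$$
\kappa=\min(k,\sqrt{2n}+1)
$$
ways to add a box to it within $k$ rows. By Theorem \ref{facts}c) and Lemma \ref{content}, the matrices of $U$ and $V$ have at most $\kappa$ nonzero entries in each column. The matrices of $U^*$ and $V^*$ are their transposes, with the entry for $\nu\nearrow\lambda$ multiplied by $\langle P_\lambda,P_\lambda\rangle/\langle P_\nu,P_\nu\rangle$. Since $d_k(m-1)\le d_k(m)$, a move at degree $m\le n$ costs $O(\kappa\,d_k(m))$ operations once these entries are known.

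\begin{lemma}\label{multiply}
Multiplication by $p_r$ or $e_r$ from $\Lambda_k^{m-r}$ to $\Lambda_k^m$ takes $O(1)$ moves at each of the degrees $m-r,\dots,m$, and no other moves.
\end{lemma}
\begin{proof}
Given $f$, compute successively the vectors $V^bf$ for $b\le r$. By (\ref{er}), $e_rf$ has the form $\sum_b\gamma_b(V-U)^{r-b}V^bf$. Put $y_0=\gamma_0f$ and $y_b=(V-U)y_{b-1}+\gamma_bV^bf$. Then $y_r=e_rf$. For $p_r$ use (\ref{pr}) in the same way, with the vectors $UV^bf$ for $b\le r-1$ and with $V$ in place of $V-U$.
\end{proof}

\begin{prop}\label{jackderivative}
Given $f\in\Lambda_k^m$, the vector $\partial f$ can be computed with $O(t+1)$ moves at degree $m-t$ for each $t\ge0$, and no other moves.
\end{prop}
\begin{proof}
Compute successively the vectors $(V^*)^af$, and from them the vectors
$$
u_{a,b}=(V^*)^b\,U^*(V^*)^af\qquad(a+b<m).
$$
Each takes one move, and exactly $t$ of the $u_{a,b}$ have degree $m-t$. Taking adjoints in (\ref{pr}) gives
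$$
g_j:=p_j^*f=\sum_{a+b=j-1}\frac{(-1)^b}{a!\,b!}\,u_{a,b}.
$$
So all the $g_j$ are obtained within the stated number of moves. By Lemma \ref{derivation} and (\ref{hr}),
$$
\alpha k\,\partial f=\sum_{a\ge0}\frac{(V+U)^a}{a!}\,y_a,
\qquad\text{where}\quad y_a=\sum_{b\ge0}\frac{(-V)^b}{b!}\,g_{k+a+b}.
$$
The vector $y_a$ has degree $m-k-a$. Horner's rule computes it with $O(1)$ moves at each degree up to $m-k-a$. Thus at most $t+1$ values of $a$ use the degree $m-t$. A last application of Horner's rule computes the sum over $a$ with $O(1)$ moves at each degree.
\end{proof}

\begin{thm}\label{jack}
For every $\alpha>0$, an element of $\Lambda^n$ can be converted from the basis of Jack functions to the basis of power sums, or conversely, with $O(n^{5/2}p(n))$ arithmetic operations. The implied constant does not depend on $\alpha$.
\end{thm}
\begin{proof}
We apply each block $T_{k,m}$ by the two steps of Section \ref{fast}, and count the moves at degree $m-t$. In the first step, the computation of $\partial^lf$ from $\partial^{l-1}f$ uses this degree only if $(l-1)k\le t$. By Proposition \ref{jackderivative}, the first step makes $O((t+1)(t/k+1))$ such moves.

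In (\ref{horner}) there are $l$ multiplications by $p_k$ from degree $m-lk$ to degree $m-(l-1)k$. By Lemma \ref{multiply}, they use the degree $m-t$ only if $(l-1)k\le t\le lk$. This holds for at most two values of $l$, and both are at most $t/k+1$. Including the terms $F_l$, the second step makes $O(t/k+1)$ moves at degree $m-t$. They take place in $\Lambda_{k-1}$, where the same bound for the cost of a move holds.

By Lemma \ref{sums}a), applying $[B_k]_{B_{k-1}}$ thus costs
$$
O\Big(\sum_{t\ge0}\kappa\,(t+1)(t/k+1)\,p(n-t)\Big).
$$
Since $\kappa(t/k+1)\le t+\sqrt{2n}+1$, this is $O(n^{3/2}p(n))$ by Lemma \ref{sums}b). Summing over $k$ gives the bound for $M$. Lemma \ref{transpose} and (\ref{inverse}) give it for $M^{-1}$.

It remains to count the constants. The entries of $U$, $V$ and their adjoints do not depend on $k$. There are $O(\sqrt n\sum_tp(n-t))=O(n\,p(n))$ pairs $\nu\nearrow\lambda$ with $|\lambda|\le n$, and by Theorem \ref{facts} each entry takes $O(n)$ operations. The other constants take $O(n^2)$ operations in all.
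\end{proof}

For $\alpha=2$, the matrix $M$ is the table of spherical functions of $S_{2n}$ acting on perfect matchings, up to an explicit rescaling of rows and columns \cite[VII.2]{Macdonald}. Theorem \ref{jack} is then a fast spherical transform for that action.

\section{Application to products of characters}
\label{products}

The Kronecker coefficient $g(\lambda,\mu,\nu)$ is the multiplicity of $\chi^\nu$ in the pointwise product $\chi^\lambda\chi^\mu$. The structure constants of the center of $\C[S_n]$ are the values of the convolutions of two indicator functions of conjugacy classes.

\begin{thm}
Each of the following can be computed with $O(n^{3/2}p(n))$ operations:

a) the multiplicities of the irreducible components of a tensor product of two representations of $S_n$, given those of the factors;

b) the values of the convolution of two class functions, given their values.

\noindent In particular, all the Kronecker coefficients of $S_n$, and all the structure constants of the center of $\C[S_n]$, can be computed with $O(n^{3/2}p(n)^3)$ operations.
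\end{thm}
\begin{proof}
For a), two inverse transforms give the characters of the factors. We multiply them pointwise and transform the product.

For b), the convolution $\chi^\lambda*\chi^\nu$ is zero if $\lambda\ne\nu$. If $\lambda=\nu$, it equals $\chi^\lambda$ times the product of the hook lengths of $\lambda$, which takes $O(n)$ operations to compute. So we transform both functions, multiply the corresponding coefficients and hook products, and transform back.

In both cases Theorem \ref{main} gives the bound. The last statement follows by applying a) and b) to the $p(n)^2$ pairs of basis elements.
\end{proof}

All the constants in Theorem \ref{main} lie in $\mathbb Z[1/n!]$, and $0\le g(\lambda,\mu,\nu)\le n!$. The decomposition of $\chi^\lambda\chi^\mu$ can therefore be carried out modulo $n!+1$, with numbers of $O(n\log n)$ bits throughout.

\section{Application to the evaluation of Jack polynomials}
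\label{evaluation}

A truncated hypergeometric function of a $k\times k$ matrix with eigenvalues $x=(x_1,\dots,x_k)$ is a linear combination, with explicit coefficients, of the numbers $P_\lambda(x)$ with $|\lambda|\le n$ and $\ell(\lambda)\le k$ (see \cite{KE}). There are $K=\sum_{m\le n}d_k(m)$ of these numbers. The classical triangularity of the Pieri rule for $e_r$ gives a recurrence for them, but with up to $\binom kr$ terms. Lemma \ref{multiply} lets us evaluate many instances of this recurrence at once.

\begin{thm}
Let $\alpha>0$ and $x\in\C^k$. All the values $P_\lambda(x)$ with $|\lambda|\le n$ and $\ell(\lambda)\le k$ can be computed with $O(k^3K)$ arithmetic operations. The implied constant does not depend on $n$, $k$ or $\alpha$.
\end{thm}
\begin{proof}
Let $1\le r\le\min(k,m)$, and let $E$ be the matrix of multiplication by $e_r$ from $\Lambda_k^{m-r}$ to $\Lambda_k^m$. Let $\nu\vdash m-r$ have at most $r$ parts. Restricting to $r$ variables and using Theorem \ref{facts}b), we see that
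$$
e_rP_\nu=P_{\nu+(1^r)}+\sum_{r<\ell(\lambda)\le k}E_{\lambda\nu}P_\lambda .
$$
Define a vector $w$, indexed by the partitions of $m$ with at most $k$ parts, by $w_\lambda=P_\lambda(x)$ if $\ell(\lambda)>r$ and $w_\lambda=0$ otherwise. Then
\begin{equation}\label{recurrence}
P_{\nu+(1^r)}(x)=e_r(x)P_\nu(x)-(E^Tw)_\nu .
\end{equation}
Every partition of $m$ with exactly $r$ parts has the form $\nu+(1^r)$.

We start from $P_\emptyset(x)=1$. For $m=1,\dots,n$, and for $r$ decreasing from $\min(k,m)$ to $1$, we compute $E^Tw$ once and apply (\ref{recurrence}) to all $\nu$. In this order, $w$ and $P_\nu(x)$ are known when they are needed.

By Lemmas \ref{multiply} and \ref{transpose}, and since $\kappa\le k$, the pair $(m,r)$ costs $O(k\sum_{i=m-r}^md_k(i))$ operations. For fixed $r$, each $i\le n$ occurs for at most $r+1$ values of $m$. The total is $O(k\sum_{r\le k}(r+1)K)=O(k^3K)$.

Finally, the numbers $e_r(x)$ and the constants in (\ref{er}) take $O(k^2)$ operations. The program uses at most $kK$ coefficients $\psi_{\lambda/\nu}$, and each is a product of fewer than $k$ explicit factors. So the entries of $U$ and $V$ take $O(k^2K)$ operations.
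\end{proof}

\end{document}
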